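\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Averages and $\ell^{1}$-spreading models]{Averages and $\ell^{1}$-spreading models in mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=T[(\theta_n,\cF_n)_{n=1}^{\infty}]$ be the mixed Tsirelson space given by regular families $\cF_n$ and weights $\theta_n\in(0,1)$ that decrease to $0$. Leung and Tang characterized, in terms of the weights and the indices of the families, when the span of each subsequence of the basis of $X$ contains a higher order $\ell^1$-spreading model. We give a short proof of their theorem in full generality. Both implications follow from a single estimate for convex combinations of block vectors.
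\end{abstract}
\maketitle

\section{Preliminaries}

The mixed Tsirelson spaces of Argyros and Deliyanni \cite{AD} include Schlumprecht's space \cite{S}, in which Kutzarova and Lin \cite{KL} found an $\ell^1$-spreading model by interlacing averages of very different lengths. Higher order versions of this construction were developed in \cite{ADKM,ADM}. For general mixed Tsirelson spaces, Leung and Tang \cite[Theorems 4 and 12]{LT2} proved that a condition $(\dagger)$, recalled in Section 2, decides whether every subsequence of the basis spans a space with an $\ell^1$-$\cS_{\omega^\xi}$-spreading model. Their proof of sufficiency splits a norming tree according to how it meets the layers of a vector, and then carries estimates for restricted and unrestricted trees through an induction. Their proof of necessity relies on a separate computation of Bourgain's index from \cite{LT1}.

Here both arguments are replaced by one inequality, Proposition \ref{average}. It says that a suitable average of blocks is controlled by the size of the individual blocks, measured with the weights $\theta_n$ truncated at a small level. Given this, the norm of a layered vector is bounded by the triangle inequality, one layer at a time, and the converse is obtained by averaging twice. No earlier result about mixed Tsirelson spaces is used.

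We now fix notation and state the general facts that we quote. For infinite $M\subseteq\N$, the symbols $[M]$ and $[M]^{<\infty}$ stand for the infinite and the finite subsets of $M$. A family $\cF\subseteq[\N]^{<\infty}$ is \emph{regular} if it is compact in $2^{\N}$, \emph{hereditary} (closed under subsets) and \emph{spreading} (closed under moving the elements of a set to the right, in order). We write $E<F$ if $\max E<\min F$. Nonempty finite sets $E_1<\dots<E_k$ are \emph{$\cF$-admissible} if $\{\min E_1,\dots,\min E_k\}\in\cF$, and a block sequence is $\cF$-admissible if its supports are. For regular $\cF$, admissibility persists when sets are shrunk or omitted. Let $\cF[\cG]$ consist of the unions of $\cF$-admissible sequences of members of $\cG$. This operation is associative, and we write $[\cG_1,\dots,\cG_s]$ for $\cG_1[\cG_2[\cdots[\cG_s]]]$. Let $\cF^+$ consist of the members $F$ of $\cF$ and their extensions $F\cup\{k\}$ with $k>\max F$, where $\max\emptyset=0$.

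The Schreier families \cite{AA} are $\cS_0=\{F:|F|\le1\}$, $\cS_1=\{F:|F|\le\min F\}$ and $\cS_{\beta+1}=\cS_1[\cS_\beta]$. For a countable limit ordinal $\beta$, one fixes any sequence $\beta_l\uparrow\beta$ and puts $F$ in $\cS_\beta$ if $F\in\cS_{\beta_l}$ for some $l\le\min F$.

The Cantor--Bendixson derivatives $\cF^{(\zeta)}$ of a regular family are regular, and the \emph{index} $\iota(\cF)$ is the ordinal $\zeta$ with $\cF^{(\zeta)}=\{\emptyset\}$. Intersecting $\cF$ with $[M]^{<\infty}$ does not change it. If $\cF$ and $\cG$ are regular, so are $\cF[\cG]$ and $\cF^+$, with indices $\iota(\cG)\cdot\iota(\cF)$ and $1+\iota(\cF)$ \cite[Proposition 3.1]{C}. Also, $\cS_\beta$ is regular of index $\omega^\beta$ \cite{AA}. Let $\ell(\alpha)$ be the leading exponent in the Cantor normal form of $\alpha\geq1$, and put $d(\cF)=\ell(\iota(\cF))$. Then
\begin{gather*}
d(\cF[\cG])=d(\cG)+d(\cF),\qquad d(\cF\cup\cG)=\max\{d(\cF),d(\cG)\},\\
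d(\cF^+)=d(\cF),\qquad d(\cS_\beta)=\beta.
\end{gather*}

\begin{theorem}[{Gasparis \cite[Theorem 1.1]{G}}]\label{gasparis}
If $\cF,\cG\subseteq[\N]^{<\infty}$ are hereditary, then every $M\in[\N]$ has an infinite subset $L$ for which $\cF\cap[L]^{<\infty}\subseteq\cG$ or $\cG\cap[L]^{<\infty}\subseteq\cF$.
\end{theorem}

When the two families are regular and $d(\cF)<d(\cG)$, the first alternative must hold.

Let $(e_k)$ be the unit vectors of $c_{00}$. For $x\in c_{00}$ and $E\subseteq\N$, let $Ex$ be the restriction of $x$ to $E$, and let $x(E)=\sum_{k\in E}x(k)$. A \emph{probability vector} is a nonnegative $\mu\in c_{00}$ with $\mu(\N)=1$. For such $\mu$, put $\|\mu\|_{\cF}=\max_{F\in\cF}\mu(F)$.

\begin{proposition}[{\cite[Proposition 3.6]{OTW}}]\label{scc}
For every $\beta<\omega_1$, $\delta>0$ and $L\in[\N]$, there is a probability vector $\mu$ with $\supp\mu\in\cS_{\beta+1}\cap[L]^{<\infty}$ and $\|\mu\|_{\cS_\beta}<\delta$.
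\end{proposition}

Call a finite normalized sequence $(x_i)$ a \emph{$K$-$\ell^1$-sequence} if $\|\sum b_ix_i\|\ge K^{-1}\sum|b_i|$ for all scalars $b_i$. A normalized sequence $(x_i)_{i=1}^\infty$ is an \emph{$\ell^1$-$\cF$-spreading model} with constant $K$ if $(x_i)_{i\in F}$ is a $K$-$\ell^1$-sequence for each $F\in\cF$. The nonempty $K$-$\ell^1$-sequences in a space $Y$ form a tree under extension. Its order $I(Y,K)$ is the ordinal number of times that the maximal nodes must be removed to exhaust it, and Bourgain's index is $I(Y)=\sup_KI(Y,K)$. If $Y$ has a basis, allowing only block sequences defines $I_b(Y,K)$ and $I_b(Y)$. For regular $\cF$, an $\ell^1$-$\cF$-spreading model with constant $K$ gives $I(Y,K)\ge\iota(\cF)$, and gives $I_b(Y,K)\ge\iota(\cF)$ if it is a block sequence. By Judd and Odell \cite[Lemma 5.11 and Corollary 5.13]{JO}, if $\omega^\omega\le I_b(Y)<\omega_1$, then
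\begin{equation}\label{JO}
I(Y,K)<I(Y)=I_b(Y)\qquad\text{for all }K\ge1.
\end{equation}

Finally, fix regular families $\cF_n$ with $\alpha_n=\iota(\cF_n)>1$ and a nonincreasing null sequence $(\theta_n)_{n=1}^\infty$ in $(0,1)$. The space $X=T[(\theta_n,\cF_n)_{n=1}^\infty]$ is obtained by completing $c_{00}$ in the $1$-unconditional norm determined by
\begin{equation}\label{norm}
\|x\|=\max\Big\{\|x\|_{c_0},\ \sup_{n\ge1}\theta_n|x|_n\Big\},
\end{equation}
where
\[
|x|_n=\sup\Big\{\sum_j\|E_jx\|:(E_j)\text{ is $\cF_n$-admissible}\Big\}.
\]
It is convenient to put $\cF_0=\cS_0$, so that $|x|_0=\|x\|$.

\section{Higher order $\ell^1$-spreading models}

As in \cite[Section 2]{LT2}, assume that $\sup_n\alpha_n=\omega^{\omega^\xi}$, where $0<\xi<\omega_1$, and that the supremum is not attained. Thus the ordinals $d(\cF_n)$ are less than $\omega^\xi$ and have supremum $\omega^\xi$. Recall that a finite sum of ordinals less than $\omega^\xi$ is again less than $\omega^\xi$. For $\ep>0$ and $m\in\N$, let
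\[
\gamma(\ep,m)=\max\{\ell(\alpha_{n_s}\cdots\alpha_{n_1}):\ep\theta_{n_1}\cdots\theta_{n_s}>\theta_m\}.
\]
The condition of Leung and Tang is
\begin{equation}
\exists\,\ep>0\quad\forall\,\beta<\omega^\xi\quad\exists\,m\in\N:\qquad\gamma(\ep,m)+2+\beta<\ell(\alpha_m).\tag{$\dagger$}
\end{equation}

\begin{theorem}[{\cite[Theorem 4]{LT2}}]\label{main}
If $(\dagger)$ holds, then $[(e_k)_{k\in M}]$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model for every $M\in[\N]$.
\end{theorem}

The layered vectors that we use, and their lower estimate, are those of \cite{LT2} and go back to \cite{KL}. What changes is the upper estimate. Bounding an average by separating the blocks that are cut by a given family of sets from the others is a standard device; see \cite{S,AD,AO}. The closest precedent is the proof of \cite[Lemma 3]{LT3}, which bounds the left side of \eqref{key} below by an absolute constant for normalized blocks. We combine this device with a threshold on products of weights, as used in \cite{LT2}, and retain in the conclusion the gain that the threshold provides.

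For $q\in\N$ and $0<\tau<1$, define
\[
\tn{x}_q=\max_{0\le n\le q}|x|_n,\qquad\qquad\nu_\tau(x)=\sup_{n\ge1}\,\min\{\tau,\theta_n\}\,|x|_n.
\]
By \eqref{norm}, $\nu_\tau(x)\le\|x\|\le\tn{x}_q\le\theta_q^{-1}\|x\|$. Put $d_q=\max_{0\le n\le q}d(\cF_n)$.

For a word $w=(n_1,\dots,n_s)$ of positive integers, let $\theta_w=\theta_{n_1}\cdots\theta_{n_s}$ and $\cF_w=[\cF_{n_1},\dots,\cF_{n_s}]$. For the empty word, let $\theta_w=1$ and $\cF_w=\cS_0$. The set $W_\tau=\{w:\theta_w>\tau\}$ is finite, so
\[
g(\tau)=\max\{d(\cF_w):w\in W_\tau\}
\]
is less than $\omega^\xi$. Since $d(\cF_w)=\ell(\alpha_{n_s}\cdots\alpha_{n_1})$, we have $\gamma(\ep,m)=g(\theta_m/\ep)$ whenever $\theta_m<\ep$.

We first put Proposition \ref{scc} in a form suited to finite sequences.

\begin{lemma}\label{flat}
Let $\cA\supseteq\cS_0$ be regular and let $0<\delta<1$. There is a regular family $\cG\supseteq\cS_0$ with $d(\cG)\le d(\cA)+2$ such that every finite set outside $\cG$ is the support of a probability vector $\mu$ with $\|\mu\|_{\cA}<\delta$.
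\end{lemma}

\begin{proof}
Let $\cG$ consist of the finite sets $G$ such that $\|\mu\|_{\cA}\ge\delta$ for all probability vectors $\mu$ with $\supp\mu\subseteq G$. If $G\notin\cG$, a vector witnessing this can be perturbed to have support exactly $G$. The family $\cG$ is hereditary and contains $\cS_0$, and it is spreading because $\cA$ is.

Put $\beta=d(\cA)+1$ and choose $L\in[\N]$ with $\cA\cap[L]^{<\infty}\subseteq\cS_\beta$. By Proposition \ref{scc}, every infinite subset of $L$ contains a member of $\cS_{\beta+1}\setminus\cG$. Theorem \ref{gasparis} therefore gives $L'\in[L]$ with $\cG\cap[L']^{<\infty}\subseteq\cS_{\beta+1}$. If $\cG$ were not compact, it would contain all finite subsets of some infinite set. By spreading, this set could be taken inside $L'$, contrary to the compactness of $\cS_{\beta+1}$. So $\cG$ is regular, and $\iota(\cG)=\iota(\cG\cap[L']^{<\infty})\le\omega^{\beta+1}$.
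\end{proof}

An \emph{average} of a finite sequence will mean a convex combination with all coefficients strictly positive.

\begin{proposition}\label{average}
Let $q\in\N$ and $\tau,\delta\in(0,1)$. There is a regular family $\cG\supseteq\cS_0$ with $d(\cG)\le g(\tau)+d_q+2$ such that every finite block sequence $(x_i)$ that is not $\cG$-admissible has an average $x$ with
\begin{equation}\label{key}
\tn{x}_q\le\max_i\nu_\tau(x_i)+\delta\max_i\|x_i\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA$ be the union of the families $\cF_n[\cF_w]$ over $0\le n\le q$ and $w\in W_\tau$. Then $\cA\supseteq\cS_0$ and $d(\cA)\le g(\tau)+d_q$. Take $\cG$ from Lemma \ref{flat}, applied to $\cA$ and $\delta'=\delta\theta_q/(2|W_\tau|)$. Given $(x_i)$, put $m_i=\min\supp x_i$. The lemma provides $a_i>0$ with $\sum a_i=1$ and $\|\sum a_ie_{m_i}\|_{\cA}<\delta'$. Let $x=\sum a_ix_i$. We must bound $\sum_j\|D_jx\|$, where $(D_j)$ is $\cF_n$-admissible and $0\le n\le q$.

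We expand this sum by \eqref{norm} for as long as the weights stay above $\tau$. To begin, label each $D_j$ with the empty word. A set $E$ with label $w\in W_\tau$ stands for the term $\theta_w\|Ex\|$ and is treated as follows.
\begin{enumerate}
\item[(i)] If $\|Ex\|=|x(k)|$ for some $k\in E$, shrink $E$ to $\{k\}$, declare it terminal, and put $\rho_E(y)=\theta_w|y(k)|$ for $y\in c_{00}$.
\end{enumerate}
Otherwise $\|Ex\|=\theta_m\sum_l\|E_lx\|$ for some $m\ge1$ and some $\cF_m$-admissible subsets $E_l$ of $E$. (The supremum in \eqref{norm} is attained because $\theta_m\to0$.)
\begin{enumerate}
\item[(ii)] If $\theta_w\theta_m\le\tau$, declare $E$ terminal and put $\rho_E(y)=\theta_w\theta_m\sum_l\|E_ly\|$. Since $\theta_w\theta_m\le\min\{\tau,\theta_m\}$, we have $\rho_E\le\nu_\tau$.
\item[(iii)] If $\theta_w\theta_m>\tau$, replace $E$ by the sets $E_l$, each with label $(w,m)\in W_\tau$.
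\end{enumerate}
The process stops because $W_\tau$ is finite. The terminal sets are successive, and induction on the length of $w$ shows that the sets labelled $w$ are $\cF_n[\cF_w]$-admissible. Each step replaces a seminorm $y\mapsto\theta_w\|Ey\|$ by a smaller one with the same value at $x$. Hence the seminorm $\rho=\sum\rho_E$, summed over the terminal sets, satisfies
\[
\rho(x)=\sum_j\|D_jx\|\qquad\text{and}\qquad\rho(y)\le\sum_j\|D_jy\|\le\theta_q^{-1}\|y\|\quad(y\in c_{00}).
\]

Say that a terminal set $E$ \emph{cuts} $i$ if $m_i\le\min E\le\max\supp x_i$. If $i$ is not cut, then $\supp x_i$ meets at most one terminal set, and none of type (i). Thus $\rho(x_i)\le\nu_\tau(x_i)$.

Fix $w$, and let $i_1<\dots<i_t$ be the indices cut by sets labelled $w$, say by sets with minima $c_1<\dots<c_t$. Since $\{c_1,\dots,c_t\}\in\cA$ and $c_u<m_{i_{u+1}}$, the set $\{m_{i_2},\dots,m_{i_t}\}$ belongs to $\cA$. So does $\{m_{i_1}\}$, and therefore $\sum_ua_{i_u}<2\delta'$. Summing over $w$, the cut indices have total weight at most $2|W_\tau|\delta'=\delta\theta_q$. Consequently,
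\[
\rho(x)\le\sum_ia_i\rho(x_i)\le\max_i\nu_\tau(x_i)+\delta\max_i\|x_i\|.\qedhere
\]
\end{proof}

Now suppose that $(\dagger)$ holds with constant $\ep$. Enlarging $\beta$ shows that the integer $m$ in $(\dagger)$ can be taken arbitrarily large. Let $(\beta_j)$ be the sequence used to define $\cS_{\omega^\xi}$, and put
\[
C_j=\ep^{-1}+2^{2-j}.
\]
Starting from $M_0=M$ and $q_1=1$, we make the following choices for $j=1,2,\dots$. At stage $j$ we have $q_j$, $M_{j-1}$ and regular families $\cH_1,\dots,\cH_{j-1}$ with $d(\cH_i)<\omega^\xi$. Put $\cB_j=[\cS_{\beta_j},\cH_1,\dots,\cH_{j-1}]$. By $(\dagger)$, there is $p_j$ such that $\tau_j=\theta_{p_j}/\ep$ satisfies
\[
\tau_jC_1\le2^{-j}\qquad\text{and}\qquad g(\tau_j)+d_{q_j}+2+d(\cB_j)<d(\cF_{p_j}).
\]
Let $\cG_j$ be given by Proposition \ref{average} for $q_j$, $\tau_j$ and $\delta_j=2^{-j}/(\theta_{p_j}^{-1}+C_1)$, and let $\cH_j=\cG_j^+$. Then $d(\cB_j[\cH_j])=d(\cG_j)+d(\cB_j)<d(\cF_{p_j})$, so there is $M_j\in[M_{j-1}]$ with
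\begin{equation}\label{fit}
[\cS_{\beta_j},\cH_1,\dots,\cH_j]\cap[M_j]^{<\infty}\subseteq\cF_{p_j}.
\end{equation}
Finish the stage by choosing $q_{j+1}$ with $\theta_{q_{j+1}}\le2^{-j}\theta_{p_j}$.

\begin{lemma}\label{layers}
Let $k\in\N$ and $1\le j\le k+1$. Every tail of $M$ contains the support of a nonnegative vector $z\in c_{00}$ such that
\begin{enumerate}
\item[(a)] $\tn{z}_{q_j}\le C_j$;
\item[(b)] for each $l$ with $j\le l\le k$, there is a set $D\subseteq M_l\cap\supp z$ with $D\in[\cH_j,\dots,\cH_l]$ and $z(D)=\theta_{p_l}^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=k+1$, take $z=0$. Let $j\le k$. In the given tail, choose $m_1<m_2<\cdots$ from $M_j$ and vectors $z_i$ satisfying the lemma for $j+1$, with $\supp z_i\subseteq(m_i,m_{i+1})$. Put
\[
x_i=\theta_{p_j}^{-1}e_{m_i}+z_i.
\]
The triangle inequality gives $\delta_j\|x_i\|\le2^{-j}$ and
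\begin{align*}
\tau_j|x_i|_n&\le\ep^{-1}+\tau_jC_{j+1}\le C_{j+1}+2^{-j}&&\text{if }n\le q_{j+1},\\
\theta_n|x_i|_n&\le\theta_n\theta_{p_j}^{-1}+\|z_i\|\le C_{j+1}+2^{-j}&&\text{if }n>q_{j+1}.
\end{align*}
Thus $\nu_{\tau_j}(x_i)\le C_{j+1}+2^{-j}$. By compactness, there is a least $r$ with $\{m_1,\dots,m_r\}\notin\cG_j$, and this set belongs to $\cH_j$. Proposition \ref{average} yields an average $z$ of $x_1,\dots,x_r$ with
\[
\tn{z}_{q_j}\le C_{j+1}+2^{-j}+2^{-j}=C_j.
\]
For (b), take $D=\{m_1,\dots,m_r\}$ if $l=j$. If $l>j$, take the union of the corresponding sets $D_i$ for $z_1,\dots,z_r$. These are $\cH_j$-admissible because $\min D_i>m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a block sequence $(z_k)$ such that $z_k$ satisfies Lemma \ref{layers} for $k$ and $j=1$. Then $\|z_k\|\le C_1$. Let $\emptyset\ne F\in\cS_{\omega^\xi}$, and pick $l\le\min F$ with $F\in\cS_{\beta_l}$. For $k\in F$, let $D_k\subseteq\supp z_k$ be the set given by (b) for this $l$. Since $\min D_k\ge k$, these sets are $\cS_{\beta_l}$-admissible, and their union belongs to $\cF_{p_l}$ by \eqref{fit}. Splitting the union into singletons, we obtain
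\[
\Big\|\sum_{k\in F}b_kz_k\Big\|\ge\theta_{p_l}\sum_{k\in F}|b_k|\,z_k(D_k)=\sum_{k\in F}|b_k|
\]
for all scalars $b_k$. Hence $(z_k/\|z_k\|)$ is an $\ell^1$-$\cS_{\omega^\xi}$-spreading model with constant $C_1=2+1/\ep$.
\end{proof}

We turn to the converse. If $(E_j)$ is $\cF_r[\cF_w]$-admissible, then
\begin{equation}\label{group}
\theta_w\sum_j\|E_jx\|\le|x|_r.
\end{equation}
Indeed, if $w=(v,m)$, the sets fall into consecutive $\cF_m$-admissible groups whose unions are $\cF_r[\cF_v]$-admissible. Apply \eqref{norm} to each group and use induction on the length of $w$. The comparison of families that opens the next proof follows \cite[Lemma 10]{LT2}.

\begin{lemma}\label{small}
If $(\dagger)$ fails, then every $M\in[\N]$ has an infinite subset $N$ with the following property. For each $\delta\in(0,1)$, there are $r\in\N$ and $\tau\in(0,1)$ such that
\begin{equation}\label{dominate}
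\nu_\tau(x)\le\delta\,\tn{x}_r\qquad\text{for all $x\in c_{00}$ supported in $N$.}
\end{equation}
\end{lemma}

\begin{proof}
For each integer $i\ge2$, there is $\beta<\omega^\xi$ with $d(\cF_m)\le\gamma(1/i,m)+2+\beta$ for all $m$. Choose $r(i)$ with $d(\cF_{r(i)})>2+\beta$. Whenever $i\theta_m<1$, there is a word $w=w(i,m)$ with $\theta_w>i\theta_m$ and $d(\cF_w)=\gamma(1/i,m)$. For this word, $d(\cF_m)<d(\cF_{r(i)}[\cF_w])$. Only finitely many $i$ occur for each $m$, so Theorem \ref{gasparis} gives infinite sets $M\supseteq L_1\supseteq L_2\supseteq\cdots$ with
\[
\cF_m\cap[L_m]^{<\infty}\subseteq\cF_{r(i)}[\cF_{w(i,m)}]\qquad\text{whenever }i\theta_m<1.
\]
Choose $N=\{n_1<n_2<\cdots\}\subseteq M$ so that $n_k\in L_m$ for the finitely many $m$ with $\theta_m\ge k^{-2}$. Then $|N\setminus L_m|\le\theta_m^{-1/2}$ for all $m$.

Given $\delta$, take $i\ge2/\delta$, $r=r(i)$ and $\tau=i^{-3}$. Let $x$ be supported in $N$. If $\theta_m>i^{-2}$, then $\tau|x|_m\le\|x\|/i$. If $\theta_m\le i^{-2}$, let $w=w(i,m)$ and consider $\cF_m$-admissible sets $E_j$, which we may take inside $N$. At most $\theta_m^{-1/2}$ of them have their minimum outside $L_m$, and the others are $\cF_r[\cF_w]$-admissible. By \eqref{group},
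\[
\theta_m|x|_m\le\theta_m^{1/2}\|x\|+\frac{\theta_m}{\theta_w}|x|_r\le\frac2i\,\tn{x}_r.
\]
The two cases together give \eqref{dominate}.
\end{proof}

\begin{theorem}[{\cite[Theorem 12]{LT2}}]\label{converse}
If $(\dagger)$ fails, then every $M\in[\N]$ has an infinite subset $N$ such that $Y=[(e_k)_{k\in N}]$ satisfies $I(Y)=\omega^{\omega^\xi}$ and contains no $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\end{theorem}

\begin{proof}
Take $N$ from Lemma \ref{small}. Fix $K\ge1$, put $\delta=1/(4K)$, and choose $r$ and $\tau$ satisfying \eqref{dominate}. Let $\cG$ be given by Proposition \ref{average} for $q=r$, $\tau$ and $\delta$. The family $\cH=\cG^+[\cG^+]$ has $d(\cH)<\omega^\xi$. We claim that every block $K$-$\ell^1$-sequence $(x_i)$ in $Y$ is $\cH$-admissible.

Remove from $(x_i)$ its shortest initial segment that is not $\cG$-admissible, and repeat as long as possible. This gives segments $I_1,\dots,I_t$, where $t\ge0$, and a possibly empty remainder, all of them $\cG^+$-admissible. By \eqref{key}, each $I_u$ has an average $y_u$ with $\tn{y_u}_r\le1+\delta\le2$. Thus $\|y_u\|\le1$ and $\nu_\tau(y_u)\le2\delta$. If $(y_u)$ were not $\cG$-admissible, a second use of \eqref{key} would give a convex combination of the $x_i$ of norm at most $3\delta<1/K$, which is impossible. So $(y_u)$ is $\cG$-admissible. The support of $y_u$ begins where that of the first vector of $I_u$ does. Hence the first vectors of the segments and of the remainder form a $\cG^+$-admissible sequence, and the claim follows.

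In a regular family, a set with a proper extension to the right is a limit point. By induction on $\zeta$, it follows that every block $K$-$\ell^1$-sequence surviving $\zeta$ removals of maximal nodes is $\cH^{(\zeta)}$-admissible. Therefore $I_b(Y,K)\le\iota(\cH)<\omega^{\omega^\xi}$. On the other hand, the basis of $Y$ is an $\ell^1$-$\cF_n$-spreading model with constant $1/\theta_n$, so $I_b(Y)\ge\alpha_n$ for all $n$. Thus $I_b(Y)=\omega^{\omega^\xi}$. By \eqref{JO}, $I(Y)=\omega^{\omega^\xi}$ and $I(Y,K)<\iota(\cS_{\omega^\xi})$ for every $K$, which excludes an $\ell^1$-$\cS_{\omega^\xi}$-spreading model.
\end{proof}

\section{Spaces constructed with the Schreier families $\cS_n$}

The proof of Theorem \ref{converse} uses the failure of $(\dagger)$ only through \eqref{dominate}. When $\cF_n=\cS_n$, so that $\xi=1$, this inequality can be checked without passing to a subsequence. We thus also recover the concluding dichotomy of \cite{LT2}.

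\begin{corollary}
Let $X=T[(\theta_n,\cS_n)_{n=1}^\infty]$, where $\theta_{m+n}\ge\theta_m\theta_n$ for all $m,n$, and put $c=\lim_r\limsup_n\theta_{n+r}/\theta_n$. If $c>0$, then $[(e_k)_{k\in M}]$ contains an $\ell^1$-$\cS_\omega$-spreading model for every $M\in[\N]$. If $c=0$, then $I(X)=\omega^\omega$ and $X$ contains no such spreading model.
\end{corollary}

\begin{proof}
Suppose that $c>0$ and put $\ep=c/2$. Given $\beta<\omega$, choose $n$ such that $m=n+2+\beta$ satisfies $\theta_m>\ep\theta_n$. If $\ep\theta_{n_1}\cdots\theta_{n_s}>\theta_m$, then $\theta_{n_1+\dots+n_s}>\theta_n$, and so $n_1+\dots+n_s<n$. Hence $\gamma(\ep,m)+2+\beta<m=\ell(\alpha_m)$, and Theorem \ref{main} applies.

Suppose that $c=0$ and let $\delta\in(0,1)$. Choose $r$ and $m_0>r$ with $\theta_m\le\delta\theta_{m-r}$ for all $m>m_0$. Since $\cS_m=\cS_r[\cS_{m-r}]$, inequality \eqref{group} gives $\theta_m|x|_m\le\delta|x|_r$ for these $m$. With $\tau=\delta\theta_{m_0}$, we also have $\tau|x|_m\le\delta\|x\|$ for $m\le m_0$. Thus \eqref{dominate} holds with $N=\N$, and the proof of Theorem \ref{converse} applies to $Y=X$.
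\end{proof}

\end{document}
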